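\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Staircases and the \v{C}ech-Stone remainder of $[0,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54D40; Secondary 54F05, 03E50}
\keywords{\v{C}ech-Stone remainder, half line, ordered space,
          Continuum Hypothesis, dominating number}

\begin{abstract}
We give a short proof of a theorem of Dow and Hart: under $\CH$ every
connected ordered space of weight at most $\cont$ that has a minimum, no
maximum and countable cofinality has the same \v{C}ech-Stone remainder as
$[0,\infty)$. For spaces of weight at most $\omega_1$ the proof needs only
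$\dom=\omega_1$.

The graph of the homeomorphism is obtained as the intersection of a chain of
compact sets. No duality theory or model theory is involved.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives an elementary explanation of why many ordered spaces have the
same \v{C}ech-Stone remainder as the half line $\HH=[0,\infty)$.

Call a connected ordered space a \emph{ray} if it has a minimum, no maximum and
a countable cofinal subset. The main result of \textsc{Dow} and \textsc{Hart}
\cite[Theorem~2.1]{DH} is that, under $\CH$, the remainder
$X^*=\beta X\setminus X$ of every ray $X$ of weight at most $\cont$ is
homeomorphic to $\HH^*$. We prove this from compactness, Urysohn's lemma and
the extension property of $\beta X$.

The same argument works for all rays of weight at most $\omega_1$ if
$\dom=\omega_1$. Dow and Hart obtained this conclusion for one such ray, a long
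line, by a separate construction.

\medskip
The original proof cuts $X$ and $\HH$ into compact intervals and passes to the
topological sums of the pieces. It represents bases for the closed sets of the
remainders of these sums as reduced products of lattices, builds an isomorphism
between them, and turns it into a homeomorphism by the duality of
\textsc{Wallman} \cite{W}. One then has to know which points are identified
when the pieces are glued back together, and check that the homeomorphism
respects these identifications. Duality and saturation are still the usual
tools for such problems: see \textsc{Brian}, \textsc{Dow} and \textsc{Hart}
\cite{BDH} for lattices and \textsc{Farah} \cite{F} for algebras of functions.

We need neither the auxiliary spaces nor the algebra, because we construct the
graph of the homeomorphism itself. An increasing cofinal sequence in
$X\times\HH$ determines a staircase of rectangles that touch at their corners.
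At infinity the staircase leaves a compact relation that projects onto both
$X^*$ and $\HH^*$. Adding points to the sequence shrinks the relation, and
after $\omega_1$ rounds a bijection remains.

\medskip
Several ingredients are borrowed. The recursion, which matches finite sets in
dense orders and diagonalizes modulo finite sets, is a stripped-down form of
the one in \textsc{Dow} and \textsc{Hart} \cite[Section~2]{DH}. Their treatment
of the long line, by partial homeomorphisms that extend one another almost
everywhere, is the closest precedent we know for a construction without
lattices. Obtaining a homeomorphism by matching finer and finer chains is
classical for metric continua; see for instance \textsc{Bing} \cite{B}.
Partitions ordered by eventual refinement were used by \textsc{Farah} and
\textsc{McKenney} \cite{FM} to study remainders of zero-dimensional spaces, and
\textsc{Vignati} \cite{V} used $\dom=\omega_1$ in constructing
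autohomeomorphisms of remainders of manifolds. What we add is the use of
staircases to pass directly to the graph.

\medskip
Section~\ref{sec.prelim} fixes the terminology, Section~\ref{sec.main} proves
the theorem, and Section~\ref{sec.weaker} weakens its hypothesis. The results
of Dow and Hart on subcontinua of $\HH^*$ are not treated here.

\section{Preliminaries}\label{sec.prelim}

\subsection{Ladders}\label{subsec.ladders}

Let $X$ and $Y$ be rays. Like all connected ordered spaces they are densely
ordered and their intervals $[a,a']$ are compact. In $X\times Y$ we write
$\pair xy<\pair{x'}{y'}$ if $x<x'$ and $y<y'$. `Almost all' means all but
finitely many, and $A\subseteq^*B$ means that $A\setminus B$ is finite.

A \emph{ladder} in $X$, $Y$ or $X\times Y$ is a cofinal subset of the form
$C=\{c_0<c_1<\cdots\}$. Equivalently, it is an infinite chain such that every
point of the space lies below almost all of its members. The $n$th \emph{step}
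of $C$ is $C(n)=[c_n,c_{n+1}]$. In $X\times Y$, where $c_n=\pair{a_n}{b_n}$,
this is to be read as the rectangle
\[
   C(n)=[a_n,a_{n+1}]\times[b_n,b_{n+1}].
\]
The projections of a ladder in $X\times Y$ are ladders, and any two ladders in
$X$ and $Y$ can be paired off to form one in $X\times Y$.

Larger ladders have smaller steps (Figure~\ref{fig}):
\begin{equation}\label{eq.refine}
\parbox{0.8\textwidth}{if $C\subseteq^*C'$ and $m\in\omega$, then almost every
step of $C'$ is contained in a step $C(n)$ with $n\ge m$.}
\end{equation}
Indeed, increase $m$ until $c_n\in C'$ for all $n\ge m$. From $c_m$ onward,
$C'$ arises from $C$ by inserting finitely many points between consecutive
members.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(170,90)
\put(0,0){\framebox(60,24){}}
\put(60,24){\framebox(36,40){}}
\put(96,64){\framebox(74,24){}}
\put(0,0){\rule{20pt}{14pt}}
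\put(20,14){\rule{40pt}{10pt}}
\put(60,24){\rule{14pt}{10pt}}
\put(74,34){\rule{8pt}{18pt}}
\put(82,52){\rule{14pt}{12pt}}
\put(96,64){\rule{20pt}{5pt}}
\put(116,69){\rule{12pt}{8pt}}
\put(128,77){\rule{26pt}{4pt}}
\put(154,81){\rule{16pt}{7pt}}
\end{picture}
\caption{Steps of a ladder in $X\times Y$ and, in black, of a larger one.}
\label{fig}
\end{figure}

\begin{lemma}\label{lemma.fine}
If $E$ is dense in the ray $Y$ and $f\colon Y\to[0,1]$ is continuous, then
there is a ladder $B\subseteq E$ such that $f$ varies by at most $1/3$ on each
step of $B$.
\end{lemma}

\begin{proof}
Start with a ladder $\{e_0<e_1<\cdots\}\subseteq E$ such that $e_0>\min Y$. For
each $n$ cover $[e_n,e_{n+1}]$ by finitely many intervals $(c,d)$ such that
$d\in E$ and $f$ varies by at most $1/3$ on $[c,d]$. Add to the ladder those
right endpoints $d$ that lie in $(e_n,e_{n+1})$. If
$[b,b']\subseteq[e_n,e_{n+1}]$ is a step of the resulting ladder, and $(c,d)$
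is a member of the $n$th cover that contains $b$, then $[b,b']\subseteq[c,d]$.
\end{proof}

\subsection{Compactness}

If $\{a_0<a_1<\cdots\}$ is a ladder in $X$, then
\begin{equation}\label{eq.tails}
   X^*=\bigcap_m\cl_{\beta X}[a_m,\to),
\end{equation}
because the intervals $[\min X,a_m]$ are compact and the closed subsets
$[a_m,\to)$ of $X$ have empty intersection.

A continuous map $\pi$ between compact Hausdorff spaces commutes with closures
and with intersections of nonempty chains of closed sets:
\begin{equation}\label{eq.commute}
   \pi[\cl S]=\cl\pi[S]
   \qquad\text{and}\qquad
   \pi\Bigl[\bigcap_iF_i\Bigr]=\bigcap_i\pi[F_i].
\end{equation}
The first holds because $\pi$ is closed, the second because a fiber of $\pi$
that meets every $F_i$ meets their intersection. We apply this to the
projections $\pi_X$ and $\pi_Y$ of $\beta X\times\beta Y$.

\section{Remainders of rays}\label{sec.main}

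Since $\HH$ is a ray of countable weight, the theorem of Dow and Hart is the
case $Y=\HH$ of the following symmetric statement.

\begin{theorem}[$\CH$]\label{thm.main}
If $X$ and $Y$ are rays of weight at most $\cont$, then $X^*$ is homeomorphic
to $Y^*$.
\end{theorem}

Fix dense sets $D\subseteq X$ and $E\subseteq Y$ of least possible cardinality.
We first show that a sufficiently rich chain of ladders gives a homeomorphism,
and then build such a chain. The two lemmas hold for all rays, without $\CH$.

\begin{lemma}\label{lemma.graph}
Suppose $\langle C_\alpha:\alpha<\omega_1\rangle$ is a sequence of ladders in
$X\times Y$ such that
\begin{itemize}
\item[(a)] $C_\xi\subseteq^*C_\alpha$ whenever $\xi<\alpha$, and
\item[(b)] every ladder $A\subseteq D$ satisfies $A\subseteq^*\pi_X[C_\alpha]$
           for some $\alpha$, and every ladder $B\subseteq E$ satisfies
           $B\subseteq^*\pi_Y[C_\alpha]$ for some $\alpha$.
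\end{itemize}
Taking closures in $\beta X\times\beta Y$, put
\[
   G_\alpha=\bigcap_m\cl\bigcup_{n\ge m}C_\alpha(n)
   \qquad\text{and}\qquad
   G=\bigcap_{\alpha<\omega_1}G_\alpha .
\]
Then $G$ is the graph of a homeomorphism from $X^*$ onto $Y^*$.
\end{lemma}

\begin{proof}
By \eqref{eq.tails} and \eqref{eq.commute} we have $\pi_X[G_\alpha]=X^*$ and
$\pi_Y[G_\alpha]=Y^*$. By (a) and \eqref{eq.refine} the compact sets $G_\alpha$
decrease, so \eqref{eq.commute} also gives $\pi_X[G]=X^*$ and $\pi_Y[G]=Y^*$.
As $G$ is compact, it suffices to show that both projections are one-to-one on
$G$. By symmetry we need only consider $\pi_X$.

Suppose $\pair pq$ and $\pair p{q'}$ belong to $G$ and $q\ne q'$. Take a
continuous $f\colon\beta Y\to[0,1]$ with $f(q)=0$ and $f(q')=1$. Let $B$ be the
ladder that Lemma~\ref{lemma.fine} provides for the restriction of $f$ to $Y$,
and choose $\alpha$ with $B\subseteq^*\pi_Y[C_\alpha]$. Let $\pair{a_n}{b_n}$
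be the $n$th point of $C_\alpha$. By \eqref{eq.refine}, $f$ varies by at most
$1/3$ on $[b_n,b_{n+1}]$ for almost all $n$.

Now copy $f$ to $X$. Urysohn's lemma, applied to each interval $[a_n,a_{n+1}]$,
yields a continuous $g\colon X\to[0,1]$, constant below $a_0$, such that
$g(a_n)=f(b_n)$ and the values of $g$ on $[a_n,a_{n+1}]$ lie between $f(b_n)$
and $f(b_{n+1})$. The inequality
\[
   |\beta g(x)-f(y)|\le1/3
\]
defines a closed subset of $\beta X\times\beta Y$. This set contains almost all
steps of $C_\alpha$, so it contains $G_\alpha$. Hence $\beta g(p)$ is within
$1/3$ of both $f(q)=0$ and $f(q')=1$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma.step}
Let $L_0\subseteq^*L_1\subseteq^*\cdots$ be ladders in $X\times Y$, and let $A$
and $B$ be ladders in $X$ and $Y$ respectively. Then there is a ladder $C$ in
$X\times Y$ such that $L_k\subseteq^*C$ for all $k$, $A\subseteq^*\pi_X[C]$ and
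$B\subseteq^*\pi_Y[C]$.
\end{lemma}

\begin{proof}
Let $z_k$ be the $k$th point of $L_0$. Let $T_k$ consist of the points of $L_k$
that lie above $z_k$ and above every point of the finite set
$\bigcup_{j<k}(L_j\setminus L_k)$. Put $T=\bigcup_kT_k$; then $L_k\subseteq^*T$
for all $k$.

The set $T$ is a chain: if $s\in T_j$ and $t\in T_k$ with $j\le k$, then either
both points belong to $L_k$ or $s<t$. Also, a given point $z$ lies below almost
all points of each $T_k$, and below all of $T_k$ as soon as $z<z_k$. So $T$ is
a ladder.

Let $\pair ab<\pair{a'}{b'}$ be consecutive points of $T$. The sets
$A\cap(a,a')$ and $B\cap(b,b')$ are finite and the orders are dense, so we can
enlarge them to sets $\{x_1<\dots<x_r\}\subseteq(a,a')$ and
$\{y_1<\dots<y_r\}\subseteq(b,b')$ of the same size. Insert the points
$\pair{x_i}{y_i}$ into $T$. Doing this for all consecutive pairs produces $C$.
\end{proof}

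\begin{proof}[Proof of Theorem~\ref{thm.main}]
Each of $D$ and $E$ contains at most $\cont^{\aleph_0}=\aleph_1$ ladders. List
them as $\langle A_\alpha:\alpha<\omega_1\rangle$ and
$\langle B_\alpha:\alpha<\omega_1\rangle$ respectively. Recursively choose
ladders $C_\alpha$ in $X\times Y$ such that
\[
   C_\xi\subseteq^*C_\alpha\ \text{ for }\xi<\alpha,\qquad
   A_\alpha\subseteq^*\pi_X[C_\alpha],\qquad
   B_\alpha\subseteq^*\pi_Y[C_\alpha].
\]
Lemma~\ref{lemma.step} allows this. For $\alpha=0$ apply it to any constant
sequence of ladders. For $\alpha>0$ take $L_k=C_{\xi_k}$, where
$\xi_0\le\xi_1\le\cdots$ is cofinal in $\{\xi:\xi<\alpha\}$.
Lemma~\ref{lemma.graph} now gives the homeomorphism.
\end{proof}

\section{A weaker hypothesis}\label{sec.weaker}

We used $\CH$ only to list the ladders in $D$ and $E$, and it would have been
enough for each of them to be contained in a listed ladder. For rays of small
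weight this can be arranged with a dominating family. Recall that $\dom$ is the
least size of a family $\mathcal F\subseteq\omega^\omega$ such that every
function in $\omega^\omega$ is pointwise below a member of $\mathcal F$.

\begin{theorem}[$\dom=\omega_1$]\label{thm.d}
If $X$ and $Y$ are rays of weight at most $\omega_1$, then $X^*$ is
homeomorphic to $Y^*$.
\end{theorem}

\begin{proof}
Now $|D|\le\aleph_1$, so there are maps $s_\xi\colon\omega\to D$, for
$\xi<\omega_1$, such that every countable subset of $D$ is contained in the
range of one of them. Fix a ladder $\{e_0<e_1<\cdots\}$ in $X$ with
$e_0=\min X$, and a family $\mathcal F$ as above of size $\aleph_1$. For
$\xi<\omega_1$ and $h\in\mathcal F$ the set
\[
   A_{\xi,h}=\bigcup_n\Bigl(\{e_n\}\cup
             \bigl(\{s_\xi(i):i\le h(n)\}\cap[e_n,e_{n+1}]\bigr)\Bigr)
\]
is a ladder. Any ladder $A\subseteq D$ lies in the range of some $s_\xi$ and
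meets each $[e_n,e_{n+1}]$ in a finite set, so $A\subseteq A_{\xi,h}$ for some
$h\in\mathcal F$.

List the ladders $A_{\xi,h}$ as $\langle A_\alpha:\alpha<\omega_1\rangle$, and
obtain $\langle B_\alpha:\alpha<\omega_1\rangle$ from $E$ in the same way. The
recursion in the proof of Theorem~\ref{thm.main} then produces a sequence to
which Lemma~\ref{lemma.graph} applies.
\end{proof}

Taking for $X$ the long line of length $\omega_1\cdot\omega$ and $Y=\HH$, we
recover Theorem~4.1 of \textsc{Dow} and \textsc{Hart} \cite{DH}.

\end{document}
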